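\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{Large triangulations of point sets with small spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erickson conjectured that every triangulation of $n$ points in $\R^3$ with spread $\Delta$ has $O(n\Delta)$ tetrahedra. We disprove this by constructing triangulations with $\Omega(\min\{n^2,n\Delta^{4/3}\})$ tetrahedra. We also prove an upper bound of $O(n\Delta^{20/7})$, so that the worst case for dense point sets lies between $n^{13/9}$ and $n^{41/21}$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{spread} $\Delta$ of a finite point set is its diameter divided by its minimum distance. For $n$ points in $\R^3$ it is $\Omega(n^{1/3})$, and sets of spread $O(n^{1/3})$ are called \emph{dense}. The size of a triangulation, meaning its number of tetrahedra, is $O(n^2)$, and this order is attained~\cite{EPW}. Erickson~\cite{dense} proved that a Delaunay triangulation has size $O(\Delta^3)$. Extending his examples from~\cite{nice}, he also built regular triangulations of size $\Omega(n\Delta)$ for every order of spread between $n^{1/3}$ and $n$. He conjectured that this last bound is tight for arbitrary triangulations~\cite[Section 6]{dense}. Quadratic size would then require linear spread, and every triangulation of a dense set would have size $O(n^{4/3})$. To our knowledge, $\Omega(n\Delta)$ and $O(n^2)$ have remained the best bounds for arbitrary triangulations.

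Here we show that the conjecture fails by a power of $\Delta$. Spread $O(n^{3/4})$ is enough for quadratic size, and a dense set can have a triangulation of size $\Omega(n^{13/9})$. We then show that small spread does impose a restriction: every triangulation has size $O(n\Delta^{20/7})$, which is subquadratic for dense sets. We do not determine the correct exponent of $\Delta$, and our examples are not claimed to be regular.

The construction comes from Develin's work on maximal triangulations of prisms~\cite{Dev}. He observed that the link of an edge of the top polygon traces a monotone path in the bottom polygon, with respect to a height function determined by the edge. A link is therefore limited by the number of available heights, and in a regular polygon many heights coincide. We run this argument in reverse. We find a large, well-separated planar set whose heights are all distinct, and are in the same order for every edge of a second long path. The whole set can then serve as the link of each of those edges.

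\section{Main Proof}

A triangulation of $S\subset\R^3$ is a geometric simplicial complex with vertex set $S$ whose union is the convex hull of $S$. General position means that no four points are coplanar. We write $X*Y$ for the union of all segments from $X$ to $Y$.

\begin{thm}\label{lower}
There are absolute constants $c,C>0$ with the following property. If $n\ge512$ and $\Delta\ge Cn^{1/3}$, then some set of $n$ points in general position in $\R^3$, of spread at most $\Delta$, has a triangulation with at least $c\min\{n^2,n\Delta^{4/3}\}$ tetrahedra.
\end{thm}

\begin{proof}
We first build an arbitrarily flat bipyramid of diameter $O(m^3)$, triangulated with $O(m^4)$ vertices and $\Omega(m^8)$ tetrahedra. We then place many such bipyramids in one triangulation.

Fix an integer $m\ge2$ and put $D=m^3$. In the plane $z=0$, let $K$ be the open square $(0,2m^2)\times(-2m^2,0)$. With $u,v,j,t$ ranging over the integers, let
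\begin{align*}
A&=\{(u,-v): 1\le u,v\le m^2\}\subset K,\\
B&=\{(jt/m,\,t): 1\le j\le m,\ 4D<t\le 5D\}.
\end{align*}
Thus $A$ is a grid, $B$ consists of $m$ long rows of points lying on rays from the origin, and $|A|=|B|=m^4$. Order $B$ lexicographically by $(j,t)$. We also need the four points
\[
c_0=(0,0),\quad c_1=(-10D,-3D),\quad c_2=(10D,-3D),\quad c_3=(0,17D).
\]
The triangle $T=c_1c_2c_3$ contains $K$, $B$ and $c_0$ in its interior. The set $G=A\cup B\cup\{c_0,c_1,c_2,c_3\}$ has at most $3m^4$ points, minimum distance at least $1$, and diameter less than $23D$.

An edge of a prism's top face is parallel to the base, so the heights in~\cite{Dev} come from linear functionals. The lines spanned by our edges will instead meet the base plane inside $K$, and this calls for the following version.

\begin{defn}
Let $q=(u,-v)$ be any point of $K$. The {\bf height} of $b=(x,y)\in B$ with respect to $q$ is
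\[
\hgt_q(b)=\frac{x-u}{y+v},
\]
the cotangent of the polar angle of $b-q$.
\end{defn}

We claim that, for every $q\in K$, the function $\hgt_q$ is strictly increasing on $B$, with values in $(0,1)$. Indeed,
\begin{equation}\label{height}
\hgt_q(jt/m,\,t)=\frac jm-\frac{u+jv/m}{t+v}.
\end{equation}
The subtracted term is positive, strictly decreasing in $t$, and less than $4m^2/(4D)=1/m$. So the heights in row $j$ increase with $t$ and stay strictly between $(j-1)/m$ and $j/m$. This proves the claim.

Let $B'$ be any nonempty subset of $B$, and consider the closed path that visits $c_1$, then the points of $B'$ in order, then $c_2$. Seen from any $q\in K$, the point $c_1$ has polar angle in $(\pi,5\pi/4)$, the points of $B'$ have decreasing polar angles in $(\pi/4,\pi/2)$, and $c_2$ has polar angle in $(-\pi/4,0)$. The path therefore winds once clockwise around $q$, and each edge turns through an angle strictly between $0$ and $\pi$. Hence it bounds a simple polygon $P\subset T$. Moreover, for \emph{every} $q\in K$, the triangles $q*f$ triangulate $P$, where $f$ runs over the edges of the path.

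Next, let $A'=\{q_1,\dots,q_r\}$ be any subset of $A$ with $r\ge2$, listed in any order. For $\eta>0$ and $0<\tau<1$, define points of $\R^3$ by
\[
a_0=(c_0,-\eta),\qquad a_i=(q_i,\ \eta\tau^{\,r-i})\quad(1\le i\le r).
\]
For $1\le i<r$, the ray from $a_{i+1}$ through $a_i$ meets the plane $z=0$ at
\[
p_i=q_i+\frac{\tau}{1-\tau}(q_i-q_{i+1}).
\]
Since $K$ is open, we can fix $\tau$ so small that every $p_i$ lies in $K$. This choice does not depend on $\eta$.

Because $p_i\in K$, the tetrahedra $p_ia_{i+1}*f$ triangulate the pyramid $a_{i+1}*P$. The point $a_i$ is interior to their common edge $p_ia_{i+1}$. Subdividing this edge at $a_i$ cuts each of them into $p_ia_i*f$ and $a_ia_{i+1}*f$. The pieces of the first kind fill the pyramid $a_i*P$. The pieces of the second kind therefore fill the rest of $a_{i+1}*P$, and their union meets $a_i*P$ precisely in the triangles $a_i*f$. So the pyramids are nested, and each layer between two of them is triangulated by a single edge $a_ia_{i+1}$ whose link is the whole boundary of $P$.

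Extend the boundary of $P$ to a triangulation of $T$ with vertex set $B'\cup\{c_1,c_2,c_3\}$. Join all its triangles to $a_0$, join those inside $P$ to $a_1$, and join those outside $P$ to $a_r$. Together with the layers, these tetrahedra triangulate the convex bipyramid with equator $T$ and apices $a_0$ and $a_r$. None of its six facets is subdivided. If $A'$ and $B'$ each have at least $m^4/2$ points, the number of tetrahedra is at least
\begin{equation}\label{gadget}
(r-1)|B'|\ge m^8/8.
\end{equation}
This holds however small $\eta$ is.

We now assemble the example. Let $m$ be the largest integer such that $3m^4\le n-4$ and $m^3\le\Delta/C$. The hypotheses give $m\ge2$. Put $M=\lfloor (n-4)/(3m^4)\rfloor$ and $W=4n^{1/3}$. We place $M$ translates of $G$ one after another, deleting some points from each.

Suppose that at most $n$ points have been placed so far, and translate $G$ by a uniformly random vector in $[0,W]^3$. Call a point of the translate \emph{bad} if it is within distance $1$ of an earlier point. Each point is bad with probability at most $\frac{4\pi}{3}n/W^3<\frac1{15}$. By Markov's inequality, the probability that more than half of $A$ is bad is at most $2/15$, and likewise for $B$. The probability that some $c_i$ is bad is at most $4/15$. With positive probability none of these three events occurs, and the translate lies in a horizontal plane not used before. Choose such a translate and delete its bad points.

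After $M$ steps we have at most $n-4$ points. By the same volume estimate, we can add \emph{spare} points of $[0,W]^3$ until there are exactly $n-4$, keeping the minimum distance at least $1$. Finally, add the vertices of a tetrahedron $E$ of diameter $O(W+D)$ that contains the $2$-neighborhood of all these points.

Let $z_1,\dots,z_M$ be the $z$-coordinates of the translates. Choose $\eta<1/8$ smaller than half of every difference $|z_k-z_l|$ with $k\ne l$. In each translate, move the surviving points of $A$ and the point $c_0$ vertically as above. This produces $M$ triangulated bipyramids in disjoint horizontal slabs. Put
\[
\phi(z)=\max_{1\le k\le M}(2z_kz-z_k^2).
\]
Lift the five corners of each bipyramid to $\R^4$ using the weight $\phi(z)$, and lift the vertices of $E$ using $\phi(z)+1$. On the $k$-th slab the $k$-th term of the maximum is strictly the largest. Hence the lifted corners of the $k$-th bipyramid span a lower facet of the convex hull. Each bipyramid is thus a cell of the resulting regular subdivision of $E$.

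Every polyhedral subdivision can be refined to a triangulation without new vertices, for instance by pulling~\cite{DRS}. Such a refinement leaves the triangular facets of the bipyramids intact. We may therefore replace its tetrahedra inside each bipyramid by the ones constructed above.

We now have a triangulation of $E$ in which all but four vertices are interior. It remains a triangulation under any sufficiently small perturbation of its vertices. Perturb all $n$ points into general position, keeping the minimum distance at least $1/2$. Then insert the spare points one at a time, splitting the tetrahedron that contains each into four. This only increases the size.

The final set has spread $O(W+D)=O(\Delta/C)$, with an absolute implied constant. So its spread is at most $\Delta$ once $C$ is large enough. By (\ref{gadget}), its triangulation has at least
\[
Mm^8/8\ \ge\ (n-4)m^4/48
\]
tetrahedra. The maximality of $m$ gives $m^4=\Omega(\min\{n,\Delta^{4/3}\})$, and the theorem follows.
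\end{proof}

Taking $\Delta=Cn^{3/4}$ gives size $\Omega(n^2)$, and taking $\Delta=Cn^{1/3}$ gives size $\Omega(n^{13/9})$. Tetrahedra that join an edge to an edge are also central to our upper bound. We show that all but $O(n\Delta^{20/7})$ tetrahedra join two short edges, and we count these by slicing with a plane. General position is not needed.

\begin{thm}\label{upper}
Every triangulation of a set of $n$ points in $\R^3$ with spread $\Delta$ has $O(n\Delta^{20/7})$ tetrahedra. In particular, every triangulation of a dense set has size $O(n^{41/21})$.
\end{thm}

\begin{proof}
Scale the set to have minimum distance $1$ and diameter $\Delta$. We may assume that $\Delta$ exceeds a large constant, since otherwise $n=O(1)$. Put
\[
\varepsilon=\Delta^{-1/7},\qquad \lambda=\Delta^{1/3},\qquad L=\Delta^{20/21}.
\]
Throughout, triangles are faces of the given triangulation. Those at a vertex $p$ cut a small sphere around $p$ in a simple planar graph. So for any set $U$ of other vertices,
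\begin{equation}\label{planar}
\#\{\text{triangles } pqr \text{ with } q,r\in U\}\le 3|U|.
\end{equation}
In particular, any $k$ vertices span at most $k^2$ triangles. Also, each vertex has $O(L^3)$ others within distance $L$, so there are $O(nL^3)$ triangles of diameter at most $L$.

\medskip
\emph{Our first claim is that only $O(n\Delta^4/\sigma)$ triangles have area at least $\sigma$.}
Each such triangle has a projection of area at least $\sigma/\sqrt3$ onto some coordinate plane. It suffices to treat the $xy$-plane. We call the projection of a triangle its \emph{shadow}.

We sort these triangles into classes. Let $\ell$ and $w$ be the powers of two such that the longest side of the shadow has length in $[\ell,2\ell)$ and the altitude onto that side lies in $[w,2w)$. Then $w\le\ell\le\Delta$ and $\ell w=\Omega(\sigma)$. Round the direction of the longest side, with error at most $w/\ell$, to one of $O(\ell/w)$ fixed directions. Rescale the plane by $1/\ell$ along the rounded direction and by $1/w$ across it. The shadow now fits in a $2\times4$ rectangle and has area at least $1/2$, so its inradius is at least $1/12$. Lay a square grid of mesh $1/50$ on the rescaled plane. A class is specified by $\ell$, $w$, the rounded direction, and the grid squares containing the three corners of the shadow.

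All rescaled shadows in one class contain a common disc of radius $1/20$, say with center $o$. For each pair $(\ell,w)$, a given vertex occurs in $O(\ell/w)$ classes. Summing the geometric series, first over $w$ and then over $\ell$, shows that it occurs in $O(\Delta^2/\sigma)$ classes altogether. It is therefore enough to prove that a class with $v$ vertices has $O(v\Delta^2)$ triangles.

Order the triangles of the class by their $z$-coordinates over $o$. Distinct triangles have disjoint relative interiors, and the intersection of two shadows is convex. So if one triangle precedes another, it lies weakly below the other wherever their shadows overlap. For each vertex, mark the first and the last triangle containing it. Cut the sequence into $O(1+v/\Delta^2)$ blocks of consecutive triangles, each with at most $\Delta^2$ marked members.

Fix a block. At most $3\Delta^2$ of its vertices belong to its marked triangles. Any other vertex $p$ of the block belongs both to a triangle before the block and to a triangle after it. Such a $p$ cannot project into the interior of the shadow of a triangle in the block. If it did, it would lie both weakly below and weakly above that triangle, and hence in its relative interior.

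Now use polar coordinates around $o$ in the rescaled plane. The shadows are convex, have bounded diameter, and contain a fixed disc around $o$. Their radial functions are thus uniformly Lipschitz, and so is the maximum of these functions over the block. Each vertex $p$ as above projects into some shadow of the block but into the interior of none, so it projects onto the polar graph of this maximum. That graph has length $O(1)$ in the rescaled plane and $O(\Delta)$ in the original one. The vertical surface over it contains only $O(\Delta^2)$ of our points, since they are $1$-separated and have diameter $\Delta$.

Hence each block has $O(\min\{v,\Delta^2\})$ vertices, and by (\ref{planar}) it has $O(\min\{v,\Delta^2\}^2)$ triangles. Multiplying by the number of blocks gives $O(v\Delta^2)$, which proves the first claim.

\medskip
\emph{Our second claim is that only $O(n\varepsilon\Delta^3)$ triangles have an angle of at least $\pi-\varepsilon$.}
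Consider the triangles $pqr$ having such an angle at a fixed vertex $p$, which we take as the origin. To each we associate two orthonormal vectors in its plane. The first points toward $q$, and the second lies on the same side of the line $pq$ as $r$. Divide the triangles into $O(1)$ classes so that, in suitable orthonormal coordinates for each class, these vectors are within angle $1/100$ of the positive $x$- and $y$-axes.

The $i$-th triangle of a class then lies in a plane $z=\alpha_ix+\beta_iy$ with $|\beta_i|\le1/2$. Its angle at $p$ projects to the part of the $xy$-plane above the rays through $(1,s_i)$ and $(-1,-s_i')$, where $|s_i|\le1$ and $|s_i-s_i'|=O(\varepsilon)$.

Take two triangles of the class, numbered $1$ and $2$, and put
\[
h(x,y)=(\alpha_1-\alpha_2)x+(\beta_1-\beta_2)y.
\]
The two projected angles overlap in the region above the rays through $(1,s)$ and $(-1,-s')$, where $s=\max\{s_1,s_2\}$ and $s'=\min\{s_1',s_2'\}$. The function $h$ has no zero in the interior of this region, or else the two triangles would share a relative interior point near $p$. Thus $h(1,s)$ and $h(1,s')=-h(-1,-s')$ have weakly opposite signs, and $h(1,s_0)=0$ for some $s_0$ between $s$ and $s'$.

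The vertex $q$ of the $i$-th triangle lies on the ray through $(1,s_i,z_i)$, where $z_i=\alpha_i+\beta_is_i$. Since $h(1,s_0)=0$,
\[
|z_1-z_2|=|\beta_1(s_1-s_0)-\beta_2(s_2-s_0)|\le|s_1-s_2|+O(\varepsilon).
\]
Split the range of $s_i$ into $O(1/\varepsilon)$ intervals of length $\varepsilon$. For the triangles belonging to one interval, all the vertices $q$ and $r$ lie in a double cone with apex $p$ and angle $O(\varepsilon)$. As $\varepsilon\Delta\ge1$, this cone contains $O(\varepsilon^2\Delta^3)$ of our points. By (\ref{planar}), there are $O(\varepsilon\Delta^3)$ triangles with the large angle at $p$. This proves the second claim.

\medskip
Discard every tetrahedron having a triangular face of diameter at most $L$, or of area at least $\varepsilon\lambda L/8$, or with an angle of at least $\pi-\varepsilon$. A triangle lies in at most two tetrahedra, so the number discarded is
\begin{equation}\label{discard}
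O\Bigl(nL^3+\frac{n\Delta^4}{\varepsilon\lambda L}+n\varepsilon\Delta^3\Bigr)=O(n\Delta^{20/7}).
\end{equation}

In a face of a surviving tetrahedron, the largest angle has sine at least $\varepsilon/2$, and the middle side is at least half the longest. Therefore
\begin{equation}\label{area}
\text{area}\ \ge\ \frac{\varepsilon}{8}\cdot(\text{shortest side})\cdot(\text{longest side}).
\end{equation}
It follows that each face has a \emph{short} edge, meaning one of length less than $\lambda$. The short edges of the tetrahedron cannot all share a vertex, because the opposite face has one too. Nor can three of them form a triangle, because every face has diameter greater than $L$. So the tetrahedron is $e*f$ for two opposite short edges $e=aa'$ and $f=bb'$.

Put the origin at one of our points. Choose a random plane $\{x:\langle\nu,x\rangle=t\}$, with $\nu$ uniform on the unit sphere and $t$ uniform in $[-\Delta,\Delta]$.

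\medskip
\emph{Our last claim is that this plane crosses both $e$ and $f$ with probability $\Omega(\varepsilon^2/\Delta^2)$.}
We also write $e$ and $f$ for the vectors $a'-a$ and $b'-b$. Let $\rho>L\ge4\lambda$ be the diameter of the tetrahedron. Its four other edges have length at least $\rho-2\lambda\ge\rho/2$. Then (\ref{area}) gives $|e\times(b-a)|\ge\varepsilon\rho/8$.

We have $b=2y_1-y_2$, where $y_1$ and $y_2$ are the trisection points of $f$. So one of them, say $y$, satisfies $|e\times(y-a)|\ge\varepsilon\rho/24$. In the same way, some trisection point $x$ of $e$ satisfies $|f\times(x-b)|\ge\varepsilon\rho/24$. Put $g=y-x$. Then $|g|\le\rho$, and both $|e\times g|$ and $|f\times g|$ are at least $\varepsilon\rho/24$. Thus the components of $e$ and $f$ orthogonal to $g$ have length at least $\varepsilon/24$.

Consequently, at least a third of the unit vectors $\nu_0\perp g$ satisfy both $|\langle\nu_0,e\rangle|\ge\varepsilon/48$ and $|\langle\nu_0,f\rangle|\ge\varepsilon/48$. With probability $\Omega(\varepsilon/\Delta)$, the vector $\nu$ lies within distance $\varepsilon/(1000\Delta)$ of such a $\nu_0$. In that case
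\[
|\langle\nu,e\rangle|\ge\frac{\varepsilon}{60},\qquad
|\langle\nu,f\rangle|\ge\frac{\varepsilon}{60},\qquad
|\langle\nu,g\rangle|\le\frac{\varepsilon}{1000}.
\]
The plane then crosses both edges whenever $|t-\langle\nu,x\rangle|\le\varepsilon/1000$, an event of conditional probability $\Omega(\varepsilon/\Delta)$. This proves the last claim.

\medskip
Almost surely the plane contains no vertex. Whenever it crosses both short edges of a surviving tetrahedron $e*f$, join the two crossing points by a segment. Apart from its endpoints, this segment lies in the interior of $e*f$. The segments therefore form a simple planar graph, and their number is at most three times the number of short edges crossed.

There are $O(n\lambda^3)$ short edges, and each is crossed with probability $O(\lambda/\Delta)$. If $N$ tetrahedra survive, taking expectations gives
\[
N\varepsilon^2/\Delta^2=O(n\lambda^4/\Delta).
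\]
Hence $N=O(n\lambda^4\Delta/\varepsilon^2)=O(n\Delta^{55/21})$. Adding (\ref{discard}) completes the proof.
\end{proof}

\section*{Acknowledgements}
Besides the monotone links and heights of~\cite{Dev}, several ingredients are borrowed. Joining two paths is a classical source of quadratic triangulations. It appears for instance in~\cite{nice}, which also uses many copies of one example to reach smaller spread. Rapidly growing coordinates are a standard device; see~\cite{BMN}. Counting triangles through the planarity of vertex links follows Dey and Edelsbrunner~\cite{DE}. Depth orders are used to exploit small spread in~\cite{dense}, and averaging over random planes is the method of Crofton's formula.

\end{document}
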